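# Covariance Model with General Linear Structure and Unknown Link: Root-$p$ Inference from a Single Observation

Claude

*Autonomous unpublished manuscript*

## Abstract

The covariance model with general linear structure (CMGL) expresses the covariance of a $p$-dimensional response as a link function of a linear combination of known weight matrices. We show that inference on the ratios of its coefficients does not require the link to be known, smooth or even estimable. The ratios are identified if and only if only one normalized combination of the weight matrices commutes with the covariance. When this holds with a margin, a single Gaussian observation yields a root-$p$ consistent estimator and valid confidence intervals for an arbitrary link, although such a link carries up to $p$ nuisance parameters. For monotone links, normality is not needed. Every root of a tuning-free equation attains the parametric rate with up to $o(p/\log^3p)$ weight matrices, and a penalized version selects among exponentially many. For smooth links, a closed-form update attains the semiparametric efficiency bound under normality and a spectral condition. With Gaussian Wigner weight matrices, this bound is the same as if the link were known.

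## 1. Introduction

Large covariance matrices arise in portfolio allocation, spatial econometrics and network analysis, where often only one cross-section is observed. The sample covariance matrix then has rank one, and structure must be supplied by side information in the form of weight matrices. One may model the covariance as linear in these matrices (see, e.g., Anderson 1973; Zou et al. 2017), model its logarithm instead (Chiu et al. 1996), or use a spatial autoregression (Lee 2004).

Fan, Lan, Zou and Tsai (2022) unified these choices in the CMGL, which applies a known link to a combination of $K$ weight matrices. For $K=O(p^\kappa)$ with $\kappa<1/4$, they proved asymptotic normality of the quasi-maximum likelihood estimator (QMLE) and consistency of a selection criterion. Subsequent work treats sparse high-dimensional coefficients under the identity link (Gao et al. 2024) and convex estimation under a family of links (Zwiernik 2023). In all of this work the link is given. Lan et al. (2018) allow an unknown polynomial link, but with one weight matrix, so there is no combination to estimate.

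The link is seldom dictated by the application, and it matters: in the stock market analysis of Fan et al. (2022), the identity link is rejected in favor of the exponential. Moreover, their test compares only two candidates and needs a diverging number of replicates. On the other hand, the questions of which weight matrices are relevant, and of their relative size, make sense under every link. This leads us to ask whether they can be answered from one observation without specifying a link.

Our starting point is that a matrix commutes with every function of itself. This fact has been used for Markov chains observed at random times (Barsotti et al. 2014), for graph reconstruction (De Castro et al. 2017; Segarra et al. 2017; Liu et al. 2023), and for Hamiltonian learning (Bairey et al. 2019). The closest work, De Castro et al. (2017), minimizes the norm of the commutator with an estimated matrix, in fixed dimension and with many replicates. All these methods use repeated measurements. With one vector $Y$, the squared Frobenius norm of a commutator with $YY^\top$ is typically of order $p^2$, whereas the signal is of order $p$.

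Three difficulties have to be overcome.

(i) *An arbitrary link has as many parameters as there are data.* This is an incidental parameter problem (Neyman and Scott 1948) with one observation per parameter, so the link can be neither estimated nor smoothed. We use quartic statistics of the kind found in independent component analysis (Comon 1994; Amari and Cardoso 1997), and show that their mean is exactly a matrix times the parameter error.

(ii) *The statistics are irregular in the parameter, and the sample cannot be split.* They depend on individual eigenvectors. We cover all eigenbases by polynomially many, and draw a pilot with the exponential mechanism of McSherry and Talwar (2007). The pilot is then asymptotically independent of the data. Dwork et al. (2015) use privacy mechanisms for a similar purpose.

(iii) *With many weight matrices, a search is infeasible.* For monotone links we find a double commutator equation, related to the flow of Brockett (1991), that points toward the truth from the entire parameter space. Monotonicity plays a similar role in Kalai and Sastry (2009). Unlike their method, and unlike least squares in single-index regression (Ichimura 1993), our equation does not estimate the link.

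To our knowledge, the resulting theorems are the first on estimation, selection and efficiency for the CMGL with an unknown link and a single observation. Section 2 treats arbitrary links and contains the main result. Section 3 treats monotone links with divergent $K$. Section 4 studies link estimation and efficiency, and Section 5 concludes. All theorems are proved in the Appendix.

## 2. Model Estimation with an Arbitrary Link

### 2.1. Model and Identification

Let $W_1,\dots,W_K$ be known symmetric $p\times p$ matrices. A real function $g$ acts on a symmetric matrix through its eigenvalues. The linear, exponential, inverse and spatial autoregressive links correspond to $x$, $e^x$, $x^{-1}$ and $x^{-2}$. An unknown $g$ absorbs the intercept and a common scale. We therefore assume that $W_1$ is relevant and set its coefficient to one. For $a=(a_2,\dots,a_K)^\top$, put $W(a)=\sum_{k\ge2}a_kW_k$ and $B(a)=W_1+W(a)$. We observe one mean-zero vector $Y\in\mathbb R^p$ with

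$$
{\rm Cov}(Y)=\Sigma=g(B),\qquad B=B(\beta), \tag{2.1}
$$

where $g$ and $\beta$ are unknown. All of $g$, $\beta$ and the $W_k$ may change with $p$.

We write $\|\cdot\|$ for the Euclidean or spectral norm, $\langle X,X'\rangle={\rm tr}(X^\top X')$ with norm $\|\cdot\|_F$, and $[A,X]=AX-XA$. For symmetric $A$ we have $\langle[A,X],X'\rangle=\langle X,[A,X']\rangle$. Since $[B,\Sigma]=0$,

$$
[B(\gamma),\Sigma]=[W(\gamma-\beta),\Sigma]\quad\text{for all }\gamma. \tag{2.2}
$$

Let $\lambda_i$ be the eigenvalues of $B$, with orthonormal eigenvectors $u_i$. Put $g_i=g(\lambda_i)$ and $d_{ij}=\lambda_i-\lambda_j$. The indices $k,l$ range over $2,\dots,K$ unless stated otherwise.

**Proposition 1.** *The vector $\beta$ is determined by $\Sigma$ in model (2.1) if and only if $[W(a),\Sigma]\ne0$ for every $a\neq0$. The same is true if the links are required to be nondecreasing.*

We use the following conditions, in which $\tau\ge1$ is a known constant.

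**Condition 1.** $Y=\Sigma^{1/2}Z$, where the entries of $Z$ are iid from a fixed law with mean 0, variance 1 and fourth moment $\mu_4\in(1,\infty)$. The eigenvalues of $\Sigma$ lie in $[\tau^{-1},\tau]$.

**Condition 2.** $\|W_k\|\le\tau$ for $k=1,\dots,K$, $\|B\|\le\tau$ and $\|\beta\|\le\tau$.

**Condition 3.** $\|[W(a),\Sigma]\|_F^2\ge p\|a\|^2/\tau$ for all $a$.

Conditions 1 and 2 are boundedness assumptions. Condition 3 is the criterion of Proposition 1 with a margin. None of them restricts the regularity of $g$. We give two examples.

*Example 1 (sparse networks).* Let the $W_k$ be adjacency matrices of edge-disjoint $d$-regular graphs whose union has no 4-cycle. The products $W_kW_l$, $1\le k\ne l\le K$, have disjoint supports, and each has $pd^2$ nonzero entries, all equal to one. Hence

$$
\|[W(a),B]\|_F^2=2pd^2\{\|a\|^2(1+\|\beta\|^2)-(a^\top\beta)^2\}\ge2pd^2\|a\|^2 .
$$

Condition 3 follows for every monotone link whose slope is bounded away from zero.

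*Example 2 (dense weights).* Fix $K$, and let the $W_k$ be independent Gaussian orthogonal ensemble matrices with off-diagonal variance $1/p$, independent of $Z$. The matrices $\bar W_k=W_k-\beta_kB/(1+\|\beta\|^2)$ are jointly independent of $B$. Conditioning on $B$ gives

$$
p^{-1}\|[W(a),\Sigma]\|_F^2=2s_g^2\Big\{\|a\|^2-\frac{(a^\top\beta)^2}{1+\|\beta\|^2}\Big\}+o_p(\|a\|^2),
$$

where $s_g^2$ is the empirical variance of $g_1,\dots,g_p$. So Condition 3 holds with probability tending to one for any bounded link, however erratic, provided that $s_g$ stays away from zero.

### 2.2. Model Estimation

For each $\gamma$, fix an orthogonal matrix $U=U(\gamma)$ that diagonalizes $B(\gamma)$, and let $y=U^\top Y$. The estimator is computed in two steps.

First, Lemma 1 in Appendix A provides a set $\mathcal N$ of polynomially many values of $\gamma$, depending only on $\tau$ and the weight matrices. Draw $\tilde\gamma$ from $\mathcal N$ with probabilities proportional to

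$$
\exp\{p^{-3/5}F(\gamma)\},\qquad F(\gamma)=\sum_{j=1}^p y_j^4. \tag{2.3}
$$

Second, at $\gamma=\tilde\gamma$, let $V_k=U^\top W_kU$ and $X_k=U^\top[W_k,B(\gamma)]U$. Let ${\rm dg}(\cdot)$ denote the diagonal part of a matrix, and put $A_k=V_k-{\rm dg}(V_k)$. For any matrix $X$, write $q(X)=\frac13\sum_jy_j^3(Xy)_j$. Define

$$
\psi_k=\frac1pq(X_k),\qquad
\hat J_{kl}=\frac1p\Big\{q\big(A_kV_l-{\rm dg}(V_l)A_k\big)-\sum_jy_j^2(A_ky)_j(A_ly)_j\Big\},
$$

$$
\hat\Gamma_{kl}=\frac1{9p}\sum_{i<j}(X_k)_{ij}(X_l)_{ij}\,y_i^2y_j^2(y_i^2-y_j^2)^2 .
$$

The estimator is

$$
\hat\beta=\tilde\gamma-\hat J^{-1}\psi. \tag{2.4}
$$

### 2.3. Asymptotic Properties

**Theorem 1.** *Let $Y$ be normal, let $K$ be fixed, and assume Conditions 1–3. Then, for an arbitrary link and as $p\to\infty$:*

*(i) $\|\hat\beta-\beta\|=O_p(p^{-1/2})$.*

*(ii) If also $\|[W(a),B]\|_F^2\ge p\|a\|^2/\tau$ for all $a$, then for any unit vector $a$,*

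$$
\frac{\sqrt p\,a^\top(\hat\beta-\beta)}{(a^\top\hat J^{-1}\hat\Gamma\hat J^{-\top}a)^{1/2}}\stackrel{d}{\longrightarrow}N(0,1).
$$

The theorem holds along every sequence of models that satisfies the conditions, so it is uniform in the link. If $B$ has distinct eigenvalues and $\beta$ is given, the data are $p$ independent normal variables with $p$ unrelated variances. Thus neither $g$ nor $\Sigma$ can be estimated consistently, and yet $\beta$ is estimated at the rate that the QMLE achieves with a known smooth link. The additional condition in (ii) keeps the asymptotic variance away from zero. It holds in both examples, and for Lipschitz links it follows from Condition 3 after enlarging $\tau$.

**Remark 1.** If the Lipschitz constant of $g$ is at most $p^{c}$ for a known $c$, a regular grid of mesh $p^{-c-1}$ can serve as $\mathcal N$. Also, at $\gamma=\beta$ the signs of the $y_j$ are independent fair coins given $|y_1|,\dots,|y_p|$. Referring $\psi$ to its sign-flip distribution therefore gives an exact test of $\beta=\gamma$ for all $p$, $K$ and $g$.

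## 3. Monotone Links and Divergent Parameters

### 3.1. Model Estimation

The links in common use are monotone. This property alone allows us to drop normality and let $K$ diverge. Consider the equations

$$
\Psi_k(\gamma):=p^{-1}Y^\top\big[B(\gamma),[W_k,B(\gamma)]\big]Y=0,\qquad k=2,\dots,K. \tag{3.1}
$$

They involve no link, no tuning parameter and no matrix inversion. Let $M_{kl}=p^{-1}\langle[W_k,B],[W_l,\Sigma]\rangle$. Then $M$ is symmetric and

$$
a^\top Ma=p^{-1}\sum_{i,j}(\lambda_i-\lambda_j)(g_i-g_j)\{u_i^\top W(a)u_j\}^2 .
$$

For nondecreasing $g$, this is nonnegative and vanishes exactly when $[W(a),\Sigma]=0$. Nonincreasing links are handled by changing the signs of $\Psi$ and $M$.

**Condition 4.** The link is nondecreasing. For all $a$, $a^\top Ma\ge\|a\|^2/\tau$ and $\|W(a)\|_F^2\le\tau p\|a\|^2$.

This is again identification with a margin, and it allows links with jumps and flat parts.

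**Theorem 2.** *Assume Conditions 1, 2 and 4.*

*(i) Suppose that $K=o(p^{1/2})$, or that the entries of $Z$ are sub-Gaussian and $K=o(p/\log^3p)$. With probability tending to one, (3.1) has a root. Moreover, $\sup\|\hat\beta_M-\beta\|=O_p\{(K/p)^{1/2}\}$, where the supremum is over all roots $\hat\beta_M$ in $\mathbb R^{K-1}$.*

*(ii) Suppose that $K=o(p^{1/3})$. For a unit vector $a$, let $H=[B,[W(M^{-1}a),B]]$. Then ${\rm Var}(Y^\top HY)\asymp p$, and any root satisfies*

$$
\frac{p\,a^\top(\hat\beta_M-\beta)}{\{{\rm Var}(Y^\top HY)\}^{1/2}}\stackrel{d}{\longrightarrow}N(0,1).
$$

The rate in (i) is that of the QMLE with the correct link, and there are no spurious roots. Both ranges of $K$ exceed the range $K=O(p^\kappa)$, $\kappa<1/4$, of Fan et al. (2022).

### 3.2. Weight Matrix Selection

We now allow $K$ to be much larger than $p$. Let $s$ be the number of relevant weight matrices, including $W_1$. Put

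$$
\rho=C_0\{\log(Kp)/p\}^{1/2},\qquad L=K^{1/2}\{4\tau^3(1+\tau)^2\|Y\|^2/p+\rho\},\qquad T=\lceil4\tau^2L^2/\rho^4\rceil .
$$

Starting from $\gamma^{(1)}=0$, iterate

$$
\gamma^{(t+1)}={\rm Proj}\Big[\gamma^{(t)}-\frac{2\tau}{L\sqrt T}\big\{\Psi(\gamma^{(t)})+\rho\,{\rm sign}(\gamma^{(t)})\big\}\Big], \tag{3.2}
$$

where Proj is the Euclidean projection onto $\{\|\gamma\|_1\le\tau\}$. Let $\bar\beta$ be the average of the first $T$ iterates. Since $T=O_p(Kp^2)$, the cost is polynomial in $K$ and $p$.

**Condition 5.** The link is nondecreasing, the entries of $Z$ are sub-Gaussian, $\|\beta\|_1\le\tau$ and $\log(Kp)\le p$. For all $a$,

$$
a^\top Ma\ge\|a\|^2/\tau-\tau\{\log(Kp)/p\}^{1/2}\|a\|_1^2 .
$$

The last inequality is a restricted strong convexity condition of the type used by Loh and Wainwright (2015). It allows $M$ to be singular.

**Theorem 3.** *Assume Conditions 1, 2 and 5, and let $C_0$ be a sufficiently large constant. With probability tending to one, $\|\bar\beta-\beta\|\le C\rho\sqrt s$. Consequently, if $\rho\sqrt s\ll t\ll\min_{\beta_k\ne0}|\beta_k|$, then $\{k:|\bar\beta_k|>t\}=\{k:\beta_k\ne0\}$ with probability tending to one.*

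For bounded $s$ and polynomial $K$, the required signal strength is the one that Fan et al. (2022) assume with a known link. The proof also shows that (3.2), run on a Euclidean ball without the penalty, attains the rate of Theorem 2(i) in polynomial time.

## 4. Link Function Estimation and Efficiency

In this section $K$ is fixed, and $g:\mathbb R\to[\tau^{-1},\tau]$ is $\tau$-Lipschitz but need not be monotone. Let $\tilde\beta$ be any root-$p$ consistent estimator, such as one from Theorem 1 or 2, rounded to the lattice $p^{-1/2}\mathbb Z^{K-1}$. Put $\tilde B=B(\tilde\beta)$.

Divide the real line into intervals of length $p^{-1/3}$, and let $E_1,\dots,E_m$ be the corresponding nonzero spectral projections of $\tilde B$. Define $\hat\Sigma=\sum_j\hat g_jE_j$, where $\hat g_j$ is $Y^\top E_jY/{\rm tr}(E_j)$ truncated to $[\tau^{-1},\tau]$.

Let $\epsilon=1/\log p$. For symmetric $A$, let $\mathcal R_A$ be the inverse of the map $X\mapsto[A,[A,X]]+\epsilon^2X$. In an eigenbasis of $A$, it divides each entry by $\epsilon^2$ plus the squared difference of the two eigenvalues. Put

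$$
\tilde C_k=\mathcal R_{\tilde B}[W_k,\hat\Sigma^{-1}],\qquad\tilde\Lambda_{kl}=-p^{-1}Y^\top[W_l,\tilde C_k]Y .
$$

The equations $Y^\top[B(\gamma),\tilde C_k]Y=0$ are linear in $\gamma$, and their solution is

$$
\check\beta=\tilde\Lambda^{-1}\big(p^{-1}Y^\top[W_1,\tilde C_k]Y\big)_{k}. \tag{4.1}
$$

For a unit vector $a$, let $\hat b=\tilde\Lambda^{-\top}a$ and $\hat X=\hat\Sigma^{1/2}[\tilde B,\sum_k\hat b_k\tilde C_k]\hat\Sigma^{1/2}$. With $\hat\mu_4=p^{-1}\sum_i(\hat\Sigma^{-1/2}Y)_i^4$, define

$$
\hat v^2=p^{-2}\Big\{2\|\hat X\|_F^2+(\hat\mu_4-3)\sum_i\hat X_{ii}^2\Big\}.
$$

**Theorem 4.** *Under Conditions 1–3, $p^{-1}\|\hat\Sigma-\Sigma\|_F^2=O_p(p^{-2/3})$, and the same rate holds for $\hat\Sigma^{-1}$. Furthermore, $\hat v\asymp p^{-1/2}$ in probability and $a^\top(\check\beta-\beta)/\hat v\stackrel{d}{\to}N(0,1)$.*

**Remark 2.** Theorem 4 gives a link test without replicates. For a Lipschitz candidate $G$, let $T_G=\inf_\alpha\|\hat\Sigma-G(\alpha_0I+\alpha_1\tilde B)\|_F$, where $\alpha$ ranges over a compact set. By Theorem 4 and (F2) in Appendix A, $T_G=\inf_\alpha\|\Sigma-G(\alpha_0I+\alpha_1B)\|_F+O_p(p^{1/6})$. Rejecting when $T_G>p^{1/6}\log p$ therefore has size tending to zero. Its power tends to one when the last infimum exceeds $2p^{1/6}\log p$.

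We next consider efficiency. For continuous functions $h=(h_2,\dots,h_K)$, the path

$$
\Sigma_t=g\Big\{B(\beta+t)-\sum_kt_kh_k\big(B(\beta+t)\big)\Big\}
$$

is a parametric submodel of (2.1) with coefficient vector $\beta+t$. Let $\mathcal I_h$ be its Gaussian Fisher information at $t=0$. Then $a^\top\mathcal I_h^{-1}a$ is a Cramér–Rao bound for $a^\top\beta$ when the link is unknown.

**Condition 6.** There are continuous functions $h_k$ such that, for each $k$,

$$
p^{-1}\sum_{i,j}\frac{\epsilon^2}{d_{ij}^2+\epsilon^2}\big[u_i^\top\{W_k-h_k(B)\}u_j\big]^2\to0 .
$$

In words, after a function of $B$ is removed, $W_k$ puts little mass on pairs of nearly equal eigenvalues.

**Theorem 5.** *In the setting of Theorem 4, let $Y$ be normal, let $g$ be continuously differentiable, and assume Condition 6. Then $\hat v^2/(a^\top\mathcal I_h^{-1}a)\to1$ in probability. If the $h_k$ are affine, then $\hat v^2$ is also asymptotically equivalent to the Cramér–Rao bound for $a^\top\beta$ in the model $g\{\alpha_0I+\alpha_1B(\beta)\}$ with $g$ known.*

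The last model is the CMGL of Fan et al. (2022), parametrized by ratios of coefficients. In Example 2, take $h_k(x)=\beta_kx/(1+\|\beta\|^2)$. Given $B$, the sum in Condition 6 has mean at most $2p^{-2}\sum_{i,j}\epsilon^2/(d_{ij}^2+\epsilon^2)$, which tends to zero by the semicircle law. Thus $\check\beta$ is adaptive in the sense of Bickel (1982): knowing the link would not reduce the asymptotic variance.

## 5. Concluding Remarks

We have shown that the coefficient ratios of the CMGL can be estimated at the parametric rate from one observation with no knowledge of the link. The information comes from the failure of the weight matrices to commute, which has no counterpart in scalar single-index regression.

Several questions remain open. Theorem 1 assumes normality and fixed $K$, and we remove these assumptions only for monotone links. Commuting weight matrices are excluded by Proposition 1, and treating them requires quantitative restrictions on the link. Without Condition 6, the estimator (4.1) remains valid but may be inefficient. Finally, our results are asymptotic, and finite-sample performance has not been studied here.

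## Appendix

Throughout, $c$ and $C$ are positive constants that depend only on $\tau$, the law of $Z_1$, and $K$ when $K$ is fixed. We write $\xi=YY^\top-\Sigma$.

### Appendix A: Auxiliary Results

We use three standard facts.

**(F1)** Under Condition 1, for symmetric $H$ and $X=\Sigma^{1/2}H\Sigma^{1/2}$,

$$
{\rm Var}\langle\xi,H\rangle=2\|X\|_F^2+(\mu_4-3)\sum_iX_{ii}^2\asymp\|H\|_F^2 .
$$

The upper bound holds for all $H$. If $\|H\|/\|H\|_F\to0$, the standardized $\langle\xi,H\rangle$ converges to $N(0,1)$ (Bhansali et al. 2007). For sub-Gaussian entries, $|\langle\xi,H\rangle|\le C(\sqrt x\|H\|_F+x\|H\|)$ with probability at least $1-2e^{-x}$ (Rudelson and Vershynin 2013).

**(F2)** If $f$ is $L$-Lipschitz and $A,A'$ are symmetric, then $\|f(A)-f(A')\|_F\le L\|A-A'\|_F$. To see this, compare the entries $u^\top\{f(A)-f(A')\}u'$ and $u^\top(A-A')u'$ for eigenvectors $u$ of $A$ and $u'$ of $A'$.

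**(F3)** Let $f$ be a polynomial in a standard normal vector, with variance $\sigma^2$. Then $\sigma^2\le E\|\nabla f\|^2$. If $f$ has degree four, $\|f-Ef\|_{L^r}\le r^2\sigma$ for $r\ge2$. The total variation distance between the law of $f$ and $N(Ef,\sigma^2)$ is at most $2\sqrt5\,\sigma^{-2}(E\|\nabla f\|^4E\|\nabla^2f\|^4)^{1/4}$ (Chatterjee 2009, Theorem 2.2).

**Proof of Proposition 1.** If $\Sigma$ is a function of $B(\gamma)$, then $[W(\gamma-\beta),\Sigma]=0$ by (2.2). Conversely, suppose that $[W(a),\Sigma]=0$ with $a\ne0$. Then $B+tW(a)$ leaves each eigenspace of $\Sigma$ invariant. At $t=0$, its restrictions to these eigenspaces have disjoint spectra, because $\Sigma=g(B)$. The spectra remain disjoint for small $t$, so $\Sigma$ is a function of $B(\beta+ta)$. If $g$ is nondecreasing, the spectra are ordered, and this also persists. ∎

**Lemma 1.** *For fixed $K$, there is a set $\mathcal N\subset\{\|\gamma\|\le\tau\}$ with $|\mathcal N|\le p^C$ and the following property. For every $\|\beta\|\le\tau$ and every $g$ with $|g|\le\tau$, there are $\gamma\in\mathcal N$ and a function $f$ such that $\|g(B(\beta))-f(B(\gamma))\|_F\le\tau$.*

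**Proof.** Let $\chi(\gamma,x)$ and $A(\gamma,x)$ be the determinant and the adjugate of $xI-B(\gamma)$. Suppose that $x$ is an eigenvalue of multiplicity $r$. Expanding $A=\chi\cdot\{xI-B(\gamma)\}^{-1}$ about this eigenvalue shows that its eigenprojection is

$$
P=r\,\partial_x^{r-1}A\,/\,\partial_x^r\chi .
$$

Let $\mathcal P$ consist of $\tau^2-\|\gamma\|^2$, the derivatives $\partial_x^r\chi$ for $0\le r\le p$, and the polynomials

$$
r\,\partial_x^{r-1}A_{ij}-t\,\partial_x^r\chi,\qquad 1\le i,j,r\le p,\quad t\in p^{-2}\mathbb Z\cap[-1,1].
$$

These are $O(p^5)$ polynomials of degree at most $p$.

We use two results from Basu et al. (2006, Chapters 5 and 7). First, eliminating $x$ from $\mathcal P$ gives $p^{O(1)}$ polynomials in $\gamma$, of degree $O(p^2)$, with the following property. Over each connected component of a sign condition of these polynomials, the real roots in $x$ of the nonzero members of $\mathcal P$ form disjoint continuous graphs, and every member of $\mathcal P$ has constant sign on each graph. Second, the sign conditions of $n$ polynomials of degree $d$ in $K-1$ variables have at most $(Cnd)^{K-1}$ connected components in total.

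We obtain a partition of $\mathbb R^{K-1}$ into at most $p^C$ cells, each contained in the ball or disjoint from it. On a cell, the number and the multiplicities of the distinct eigenvalues are constant. So is the sign of $P_{ij}-t$, for each eigenprojection $P$ and each grid value $t$. Hence each $P_{ij}$ varies by at most $p^{-2}$ on the cell, and $P$ varies by at most $p^{-1}$ in Frobenius norm.

Let $\mathcal N$ contain one point of each cell in the ball. Given $\beta$, take $\gamma$ in the same cell, and let $f$ assign to each eigenvalue of $B(\gamma)$ the value of $g$ at the corresponding eigenvalue of $B(\beta)$. There are at most $p$ eigenprojections, so the bound follows. ∎

**Lemma 2.** *Let $y\sim N(0,S)$ with $\|S\|\le C$. Let $Q(y)=\sum_j\prod_{r=1}^4(G_ry)_j$, where the $G_r$ are nonrandom and $\|G_r\|\le C$. Then $E\|\nabla Q\|^4\le Cp^2$ and ${\rm Var}\,Q\le Cp$. Also $\|\nabla^2Q(y)\|\le C\max_{r,j}(G_ry)_j^2$, and this maximum has $L^4$ norm at most $C\log p$.*

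**Proof.** The gradient is a sum of four terms $G_r^\top v_r$, where each coordinate of $v_r$ is a product of three normal variables of bounded variance. The Hessian is a sum of terms $G_r^\top D_{rr'}G_{r'}$, where $D_{rr'}$ is diagonal and its entries are products of two such variables. The claims follow from (F3) and the normal tail bound. ∎

### Appendix B: Proof of Theorem 1

For a given $\gamma$ with $\|\gamma\|\le\tau$, write

$$
S=U^\top\Sigma U,\qquad D={\rm dg}(S),\qquad\delta=\delta(\gamma)=\|S-D\|_F,\qquad\Delta=\gamma-\beta .
$$

Let $N=U^\top B(\gamma)U$, which is diagonal. By (2.2),

$$
[N,S-D]=[N,S]=\sum_l\Delta_l[V_l,S]. \tag{A.1}
$$

Condition 3 therefore gives $\|\Delta\|\le C\delta/\sqrt p$.

**Step I: the pilot is accurate and asymptotically independent of $Y$.** We have

$$
EF(\gamma)=3\|D\|_F^2=3\|\Sigma\|_F^2-3\delta(\gamma)^2 .
$$

Let $\pi$ be the nonrandom law on $\mathcal N$ with probabilities proportional to $\exp\{-3p^{-3/5}\delta(\gamma)^2\}$. By Lemma 2 and (F3) with $r=\log p$,

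$$
E\max_{\gamma\in\mathcal N}|F(\gamma)-EF(\gamma)|\le C\sqrt p\log^2p=o(p^{3/5}).
$$

Hence the ratio of the probabilities (2.3) to $\pi$ tends to one in probability, uniformly on $\mathcal N$. It follows that the joint law of $(Y,\tilde\gamma)$ is within $o(1)$ of $N(0,\Sigma)\otimes\pi$ in total variation.

Any function of $B(\gamma)$ is diagonal in the basis $U(\gamma)$, so Lemma 1 gives $\min_{\mathcal N}\delta\le\tau$. Therefore

$$
\pi(\delta^2>p^{5/8})\le p^C\exp\{-3p^{-3/5}(p^{5/8}-\tau^2)\}\to0 .
$$

It thus suffices to prove the theorem when $\tilde\gamma$ is replaced by an arbitrary nonrandom sequence $\gamma\in\mathcal N$ with $\delta^2\le p^{5/8}$. Then $y\sim N(0,S)$.

**Step II: the rate.** Since $E(y_j^3y_i)=3S_{jj}S_{ij}$, we have $Eq(X)={\rm tr}(DXS)$. Now $X_k=[V_k,N]$, and $N$ commutes with $D$. Hence (A.1) yields

$$
E\psi_k=p^{-1}{\rm tr}(DV_k[N,S])=(J\Delta)_k,
$$

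where

$$
J_{kl}=p^{-1}{\rm tr}(DV_k[V_l,S])=(2p)^{-1}\langle[V_k,D],[V_l,S]\rangle .
$$

Replacing $D$ by $S$ in the last expression changes it by at most $C\delta/\sqrt p=o(1)$. By Condition 3, the singular values of $J$ lie in $[c,C]$ for large $p$.

For $\hat J$, the formula for normal fourth moments gives

$$
E\{y_j^2(A_ky)_j(A_ly)_j\}=S_{jj}(A_kSA_l)_{jj}+2(A_kS)_{jj}(A_lS)_{jj}.
$$

Since $(A_kSA_l)_{jj}+(V_l)_{jj}(A_kS)_{jj}=(A_kSV_l)_{jj}$, we obtain

$$
pE\hat J_{kl}={\rm tr}(DA_k[V_l,S])-2\sum_j(A_kS)_{jj}(A_lS)_{jj}.
$$

The antisymmetric matrix $[V_l,S]$ has zero diagonal, so the first term equals $pJ_{kl}$. The matrix $A_k$ also has zero diagonal, so $(A_kS)_{jj}=\{A_k(S-D)\}_{jj}$, and the second term is $O(\delta^2)$. By Lemma 2,

$$
\|\hat J-J\|=O_p(\delta^2/p+p^{-1/2}),\qquad\|\psi-E\psi\|=O_p(p^{-1/2}).
$$

Consequently,

$$
\hat\beta-\beta=\hat J^{-1}(\hat J-J)\Delta-\hat J^{-1}(\psi-E\psi)=-J^{-1}(\psi-E\psi)+o_p(p^{-1/2}), \tag{A.2}
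$$

because $\delta^3p^{-3/2}\le p^{-9/16}$ and $\delta/p=o(p^{-1/2})$. This proves (i).

**Step III: asymptotic normality.** Let $b=J^{-\top}a$ and $X=\sum_kb_kX_k$. Since $X$ is antisymmetric,

$$
Q(y):=p\,b^\top\psi=\frac13\sum_{i<j}X_{ij}\,y_iy_j(y_i^2-y_j^2).
$$

Write $y=S^{1/2}z$ with $z$ standard normal. Put $y^0=D^{1/2}z$ and $R=S^{1/2}-D^{1/2}$. By (F2), $\|R\|_F\le C\delta$. The gradient of $Q(y)-Q(y^0)$ with respect to $z$ is

$$
S^{1/2}\{\nabla Q(y)-\nabla Q(y^0)\}+R\nabla Q(y^0).
$$

By the Hessian bound of Lemma 2 on the segment from $y^0$ to $y$, the first term has $L^2$ norm at most $C\log p\,(E\|Rz\|^4)^{1/4}\le C\delta\log p$. The second term is odd in $z$ and so has mean zero. Applying (F3) to its coordinates bounds its squared $L^2$ norm by $E\|R\nabla^2Q(y^0)D^{1/2}\|_F^2\le C\delta^2\log^2p$. Therefore

$$
{\rm Var}\{Q(y)-Q(y^0)\}\le C\delta^2\log^2p=o(p). \tag{A.3}
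$$

The coordinates of $y^0$ are independent and symmetric, so the summands of $Q(y^0)$ are centered and uncorrelated. Let $\Gamma$ be the expectation of $\hat\Gamma$ evaluated at $y^0$. Then ${\rm Var}\,Q(y^0)=p\,b^\top\Gamma b$. With $D_i=S_{ii}$,

$$
E\big[(y^0_iy^0_j)^2\{(y^0_i)^2-(y^0_j)^2\}^2\big]=D_iD_j(15D_i^2+15D_j^2-18D_iD_j)\ge12\tau^{-4}.
$$

The additional condition in (ii) and $\|\Delta\|\to0$ give $\|X\|_F^2=\|[W(b),B(\gamma)]\|_F^2\ge cp$. Hence $b^\top\Gamma b\ge c$. By Lemma 2 and (F3), the law of $Q(y^0)$ is within $Cp^{-1/2}\log p$ of $N(0,p\,b^\top\Gamma b)$. Together with (A.2) and (A.3), this shows that

$$
\sqrt p\,a^\top(\hat\beta-\beta)/(b^\top\Gamma b)^{1/2}\stackrel{d}{\longrightarrow}N(0,1).
$$

**Step IV: the standard error.** For each $i$ we have $\sum_j|(X_k)_{ij}(X_l)_{ij}|\le\|X_k\|\|X_l\|\le C$. Replacing $y$ by $y^0$ thus changes $\hat\Gamma_{kl}$, in $L^1$, by at most

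$$
Cp^{-1}\sum_i\|y_i-y_i^0\|_{L^2}\le C\delta/\sqrt p\to0 .
$$

At $y^0$, each partial derivative of $\hat\Gamma_{kl}$ has $L^2$ norm at most $C/p$, so its variance is $O(1/p)$ by (F3). Hence $\hat\Gamma-\Gamma=o_p(1)$. Since also $\hat J-J=o_p(1)$, part (ii) follows. ∎

### Appendix C: Proofs of Theorems 2 and 3

Let $\Delta=\gamma-\beta$, $\zeta=\Psi(\beta)$ and $\hat M_{kl}=p^{-1}Y^\top[W_l,[W_k,B]]Y$. Since $[W(\Delta),B(\gamma)]=[W(\Delta),B]$, we have the exact identity

$$
\Delta^\top\Psi(\gamma)=\Delta^\top\hat M\Delta+\zeta^\top\Delta\quad\text{for all }\gamma. \tag{A.4}
$$

Moving the outer commutator onto $\Sigma$ gives $E\zeta=0$ and $E\hat M=M$. Each $\zeta_k$ and each $\hat M_{kl}-M_{kl}$ has the form $p^{-1}\langle\xi,H\rangle$ with $\|H\|\le C$. By (F1), $E\|\zeta\|^2\le CK/p$ and $E\|\hat M-M\|_F^2\le CK^2/p$.

**Proof of Theorem 2.**

**Step I.** We first show that

$$
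\sup_{\|a\|\le1}|a^\top(\hat M-M)a|=o_p(1). \tag{A.5}
$$

For $K=o(p^{1/2})$, this follows from the Frobenius bound above. In the sub-Gaussian case, write

$$
a^\top\hat Ma=(2p)^{-1}\{\|T_+(a)Z\|^2-\|T_-(a)Z\|^2\},\qquad T_\pm(a)=\{W(a)\pm[W(a),B]\}\Sigma^{1/2}.
$$

Consider a set of matrices with Frobenius radius $r_F$, spectral radius $r_2$, and entropy integral $\mathcal E=\int_0^{r_2}\{\log\mathsf N(u)\}^{1/2}du$, where $\mathsf N(u)$ is the covering number in spectral norm. Krahmer et al. (2014, Theorem 3.1) show that, over this set,

$$
\sup_T\big|\|TZ\|^2-E\|TZ\|^2\big|=O_p(\mathcal E^2+\mathcal Er_F+r_Fr_2).
$$

For the sets $\{T_\pm(a):\|a\|\le1\}$ we have $r_F\le C\sqrt p$, $r_2\le C\sqrt K$ and $\|T_\pm(a)\|\le C\|W(a)\|$. A volume comparison gives $\log\mathsf N(u)\le K\log(1+C\sqrt K/u)$.

For a standard normal vector $z$, $E\|W(z)\|\le\tau(2K\log2p)^{1/2}$ (Tropp 2015, Theorem 4.1.1). The dual Sudakov inequality (Ledoux and Talagrand 1991, Section 3.3) bounds $u\{\log\mathsf N(u)\}^{1/2}$ by $CE\|W(z)\|$. Using the volume bound for $u\le1$ and this bound for $u>1$, we get $\mathcal E\le C\sqrt K\log^{3/2}p$. This proves (A.5).

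By (A.4) and (A.5), with probability tending to one,

$$
\Delta^\top\Psi(\beta+\Delta)\ge\|\Delta\|^2/(2\tau)-\|\zeta\|\|\Delta\|\quad\text{for all }\Delta. \tag{A.6}
$$

The right side is positive on large spheres, so a root exists by Brouwer's theorem. Every root satisfies $\|\Delta\|\le2\tau\|\zeta\|$, which proves (i).

**Step II.** Let $\Delta=\hat\beta_M-\beta$ and $b=M^{-1}a$. By Condition 4, $\|b\|\asymp1$, $\|W(b)\|_F\le C\sqrt p$ and $\|W(b)\|\le C\sqrt K$. Expanding the equation $b^\top\Psi(\hat\beta_M)=0$ gives

$$
0=p^{-1}\langle\xi,H\rangle+a^\top\Delta+R_1+R_2+R_3,
$$

where

$$
\begin{aligned}
R_1&=p^{-1}\big\langle\xi,\,[W(\Delta),[W(b),B]]+[B,[W(b),W(\Delta)]]\big\rangle,\\
R_2&=p^{-1}\big\langle\xi,\,[W(\Delta),[W(b),W(\Delta)]]\big\rangle,\\
R_3&=p^{-1}\big\langle[W(\Delta),\Sigma],\,[W(b),W(\Delta)]\big\rangle .
\end{aligned}
$$

The term $R_1$ is linear in $\Delta$, and $R_2$ is quadratic. By (F1), each of their coefficients has mean zero and variance $O(1/p)$. Hence $R_1=O_p(K/p)$ and $R_2=O_p(K^2p^{-3/2})$. Also

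$$
|R_3|\le Cp^{-1}\|W(b)\|\,\|W(\Delta)\|_F^2=O_p(K^{3/2}/p).
$$

All three terms are $o_p(p^{-1/2})$ when $K=o(p^{1/3})$.

It remains to check the conditions of (F1). We have $\|H\|\le C\sqrt K$ and $\|H\|_F\le C\sqrt p$. Moreover,

$$
cp\le p\,b^\top Mb\le C\sqrt p\,\|[W(b),B]\|_F,\qquad\|[W(b),B]\|_F^2=|\langle W(b),H\rangle|\le C\sqrt p\,\|H\|_F .
$$

Thus $\|H\|_F\asymp\sqrt p$, and (ii) follows. ∎

**Proof of Theorem 3.** By (F1) and a union bound, with probability tending to one all $|\zeta_k|$ and $|\hat M_{kl}-M_{kl}|$ are at most $C\{\log(Kp)/p\}^{1/2}$. On the $\ell_1$ ball, $\|\Delta\|_1^2\le2\tau\|\Delta\|_1$. For large $C_0$, (A.4) and Condition 5 therefore give

$$
\Delta^\top\Psi(\gamma)\ge\|\Delta\|^2/\tau-\rho\|\Delta\|_1/2 .
$$

Let $\mathcal S$ be the support of $\beta$. Then $\Delta^\top{\rm sign}(\gamma)\ge\|\gamma\|_1-\|\beta\|_1\ge\|\Delta_{\mathcal S^c}\|_1-\|\Delta_{\mathcal S}\|_1$. Hence $v(\gamma)=\Psi(\gamma)+\rho\,{\rm sign}(\gamma)$ satisfies

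$$
\Delta^\top v(\gamma)\ge\|\Delta\|^2/\tau-\tfrac32\rho\sqrt s\,\|\Delta\|\ge\|\Delta\|^2/(2\tau)-\tfrac98\tau\rho^2s. \tag{A.7}
$$

On the ball, $\|v\|\le L$. As in Zinkevich (2003), with step size $\eta=2\tau/(L\sqrt T)$,

$$
\|\gamma^{(t+1)}-\beta\|^2\le\|\gamma^{(t)}-\beta\|^2-2\eta(\gamma^{(t)}-\beta)^\top v(\gamma^{(t)})+\eta^2L^2 .
$$

Summing over $t$ shows that the average of $(\gamma^{(t)}-\beta)^\top v(\gamma^{(t)})$ is at most $2\tau L/\sqrt T\le\rho^2$. By (A.7) and Jensen's inequality, $\|\bar\beta-\beta\|^2\le C\rho^2s$. The selection statement is immediate.

On the Euclidean ball without the penalty, use (A.6) in place of (A.7). Let $L$ bound $\|\Psi\|$ on that ball, and choose $T$ so that $2\tau L/\sqrt T\le K/p$. The same argument gives $\|\bar\beta-\beta\|^2=O_p(K/p)$. ∎

### Appendix D: Proofs of Theorems 4 and 5

With probability arbitrarily close to one, $\tilde\beta$ lies in a nonrandom set of bounded cardinality within $O(p^{-1/2})$ of $\beta$. By Le Cam's discretization argument, we may treat $\tilde\beta$ as nonrandom when proving $O_p$ and $o_p$ bounds. Then $\|\tilde B-B\|\le Cp^{-1/2}$, $\|\tilde B-B\|_F\le C$ and $m\le Cp^{1/3}$.

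**Proof of Theorem 4.**

**Step I.** Let $\Pi$ be the orthogonal projection onto the span of $E_1,\dots,E_m$. For Lipschitz $f$, (F2) gives

$$
\|f(\Sigma)-\Pi f(\Sigma)\|_F\le\|f(g(B))-f(g(\tilde B))\|_F+C\sqrt p\,p^{-1/3}\le Cp^{1/6}.
$$

By (F1), $E\|\Pi\xi\|_F^2\le Cm$. The matrix $\hat\Sigma$ is the truncation of $\Pi(YY^\top)$, so (F2) yields $\|f(\hat\Sigma)-f(\Sigma)\|_F=O_p(p^{1/6})$ for every $f$ that is Lipschitz on $[\tau^{-1},\tau]$. This proves the first claim.

Let $\mathcal T$ be a nonrandom linear map of norm $t$ with respect to $\|\cdot\|_F$. By (F1), $E\|\Pi\mathcal T^*\xi\|_F^2\le Cmt^2$. Split $f(\hat\Sigma)-f(\Sigma)$ into $f(\hat\Sigma)-\Pi f(\Sigma)$, which lies in the range of $\Pi$, and a nonrandom remainder. This gives

$$
\big\langle\xi,\mathcal T\{f(\hat\Sigma)-f(\Sigma)\}\big\rangle=O_p(tp^{1/3}). \tag{A.8}
$$

**Step II.** Let $C_k=\mathcal R_B[W_k,\Sigma^{-1}]$, $H_k=[B,C_k]$ and $\Lambda_{kl}=-p^{-1}\langle\Sigma,[W_l,C_k]\rangle$. With $w^k_{ij}=u_i^\top W_ku_j$,

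$$
u_i^\top H_ku_j=\frac{d_{ij}(g_i-g_j)\,w^k_{ij}}{g_ig_j(d_{ij}^2+\epsilon^2)},\qquad
\Lambda_{kl}=\frac1p\sum_{i,j}\frac{(g_i-g_j)^2\,w^k_{ij}w^l_{ij}}{g_ig_j(d_{ij}^2+\epsilon^2)}. \tag{A.9}
$$

By Condition 3 and the Lipschitz property, the eigenvalues of $\Lambda$ lie in $[c,C]$ and $\|H_k\|_F\le C\sqrt p$. The representation

$$
\mathcal R_AX=(2\epsilon)^{-1}\int e^{-\epsilon|t|}e^{{\rm i}tA}Xe^{-{\rm i}tA}\,dt
$$

shows that $\mathcal R_A$ has norm at most $\epsilon^{-2}$ for both the spectral and the Frobenius norm. In particular, $\|C_k\|+\|H_k\|\le C\log^2p$. Now write

$$
\tilde C_k-C_k=\mathcal R_{\tilde B}[W_k,\hat\Sigma^{-1}-\Sigma^{-1}]+(\mathcal R_{\tilde B}-\mathcal R_B)[W_k,\Sigma^{-1}].
$$

The second term is nonrandom. By the resolvent identity, its Frobenius norm is at most $C\epsilon^{-4}\|\tilde B-B\|\sqrt p\le C\log^4p$. Step I and (F1) then give, for $A\in\{B,W_2,\dots,W_K\}$,

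$$
\|\tilde C_k-C_k\|_F=O_p(p^{1/6}\log^2p),\qquad\langle\xi,[A,\tilde C_k-C_k]\rangle=O_p(p^{1/3}\log^2p).
$$

It follows that $\tilde\Lambda=\Lambda+o_p(1)$. Since $\langle\Sigma,[B,X]\rangle=0$ for every $X$, (4.1) gives

$$
\check\beta-\beta=\tilde\Lambda^{-1}\big(p^{-1}\langle\xi,[B,\tilde C_k]\rangle\big)_k=\Lambda^{-1}\big(p^{-1}\langle\xi,H_k\rangle\big)_k+o_p(p^{-1/2}).
$$

Let $b=\Lambda^{-1}a$, $H=\sum_kb_kH_k$ and $w_{ij}=\sum_kb_kw^k_{ij}$. Using (A.9), the bound $|d_{ij}|\ge|g_i-g_j|/\tau$, the Cauchy–Schwarz inequality and Condition 3,

$$
\|H\|_F^2\ge c\sum_{i,j}(g_i-g_j)^4w_{ij}^2\ge c\,\|[W(b),\Sigma]\|_F^4\big/\|W(b)\|_F^2\ge cp .
$$

By (F1), $a^\top(\check\beta-\beta)/v\to N(0,1)$, where $v^2=p^{-2}{\rm Var}\langle\xi,H\rangle\asymp p^{-1}$.

**Step III.** We have $\hat b-b=o_p(1)$, $\|[\tilde B,\tilde C_k]-H_k\|_F=O_p(p^{1/6}\log^2p)$ and $\|\hat\Sigma^{1/2}-\Sigma^{1/2}\|_F=O_p(p^{1/6})$. With the bounds on $H_k$, these give $\|\hat X-\Sigma^{1/2}H\Sigma^{1/2}\|_F=o_p(\sqrt p)$.

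Let $R=\hat\Sigma^{-1/2}-\Sigma^{-1/2}$. Then $R^2=(\hat\Sigma^{-1}-\Sigma^{-1})-R\Sigma^{-1/2}-\Sigma^{-1/2}R$. By (A.8),

$$
\|\hat\Sigma^{-1/2}Y-Z\|^2={\rm tr}(\Sigma R^2)+\langle\xi,R^2\rangle=O_p(p^{1/3}).
$$

Hence $\sum_i(\hat\Sigma^{-1/2}Y-Z)_i^4=O_p(p^{2/3})$. Minkowski's inequality and the law of large numbers give $\hat\mu_4\to\mu_4$ in probability. Therefore $\hat v/v\to1$ in probability. ∎

**Proof of Theorem 5.** Let $g^{[1]}_{ij}=(g_i-g_j)/d_{ij}$, read as $g'(\lambda_i)$ when $d_{ij}=0$. Put

$$
\kappa_{ij}=(g^{[1]}_{ij})^2/(g_ig_j)\le\tau^4,\qquad\theta_{ij}=d_{ij}^2/(d_{ij}^2+\epsilon^2),\qquad\bar w^k_{ij}=u_i^\top\{W_k-h_k(B)\}u_j .
$$

By the Daleckii–Krein formula, $\partial\Sigma_t/\partial t_k$ at $t=0$ has entries $g^{[1]}_{ij}\bar w^k_{ij}$ in the basis $(u_i)$. Since $\theta_{ii}=0$, we may replace $w$ by $\bar w$ in (A.9). Under normality we obtain

$$
\begin{aligned}
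2(\mathcal I_h)_{kl}&=\sum_{i,j}\kappa_{ij}\bar w^k_{ij}\bar w^l_{ij},\\
p\Lambda_{kl}&=\sum_{i,j}\theta_{ij}\kappa_{ij}\bar w^k_{ij}\bar w^l_{ij},\\
\tfrac12{\rm Cov}\big(\langle\xi,H_k\rangle,\langle\xi,H_l\rangle\big)&=\sum_{i,j}\theta_{ij}^2\kappa_{ij}\bar w^k_{ij}\bar w^l_{ij}.
\end{aligned}
$$

As $0\le1-\theta_{ij}^2\le2(1-\theta_{ij})$, Condition 6 shows that these three matrices differ by $o(p)$. The eigenvalues of $\Lambda$ lie in $[c,C]$, so

$$
v^2\sim2p^{-1}a^\top\Lambda^{-1}a\sim a^\top\mathcal I_h^{-1}a .
$$

When $g$ is known, the information for $\beta$ in a direction $e$, after eliminating $\alpha_0$ and $\alpha_1$, is

$$
\min_{x_0,x_1}\ \frac12\sum_{i,j}\kappa_{ij}\big[u_i^\top\{W(e)-x_0I-x_1B\}u_j\big]^2 .
$$

This is at least $p\,e^\top\Lambda e/2$, because $\theta_{ij}\le1$ and $\theta_{ii}=0$. If the $h_k$ are affine, it is at most $e^\top\mathcal I_he$. The two bounds are asymptotically equivalent, uniformly in $e$, which completes the proof. ∎
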